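\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\title{On the Harris bound for hyperuniform disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Independent random couplings restrict the phase transition of a ferromagnet in two ways: the finite-size scaling exponent $\nu$ is at least $2/d$, and in two dimensions there is no latent heat. Both restrictions arise because the sum of the couplings in a box fluctuates like the square root of the volume. For hyperuniform couplings this sum fluctuates much less, and the Harris--Luck criterion predicts that the restrictions are relaxed. For example, the three-dimensional Ising model should keep its exponent $\nu\approx0.63$, and the planar Potts model with $q>4$ should keep its latent heat. We prove that both restrictions remain in force. This holds for Ising, Potts and random-cluster models with $q\geq1$ and $d\geq2$, when the couplings are a moving average of bounded i.i.d.\ variables with infinitely many possible values. The disorder may be arbitrarily weak. Its structure factor may vanish at the origin to any order, or even on a small ball, provided that it is positive elsewhere.
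\end{abstract}

\section{Introduction}

A basic question about a phase transition is whether it survives a small amount of frozen disorder. In the $q$-state Potts model on $\Z^d$, each edge $e$ has a coupling $J_e>0$, and a coloring of the vertices receives a factor $\exp(\beta J_e)$ for each edge whose ends agree. The case $q=2$ is the Ising model. Harris \cite{Harris} argued that independent random couplings must alter the critical behavior when the correlation length exponent of the pure model satisfies $\nu<2/d$. Chayes, Chayes, Fisher and Spencer \cite{CCFS1,CCFS2} proved that the disordered system has $\nu\geq2/d$, for a correlation length defined by finite-size scaling. For first-order transitions, Aizenman and Wehr \cite{AW} made rigorous an argument of Imry, Ma and Wortis \cite{IM,IW}, and showed that independent disorder removes the latent heat when $d=2$.

Disorder is called \emph{hyperuniform} \cite{Torquato} when the variance of its sum over a box grows more slowly than the volume. Suppose that the sum of the couplings in a box of side $L$ has standard deviation of order $L^{w}$. The Harris--Luck criterion \cite{Luck} predicts that weak disorder leaves a critical point unchanged if $(d-w)\nu>1$. The same reasoning predicts that a first-order transition survives if $w<d-1$. When the fluctuations come only from the surface of the box, $w=(d-1)/2$. The condition for stability is then $(d+1)\nu>2$, and planar first-order transitions are permitted; see Barghathi and Vojta \cite{BV}. Criteria of this kind continue to be used and tested in simulations \cite{FLG,WKJSTA}.

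In quantum spin chains, where the distance from criticality is exactly a sum of local terms, suppressing the fluctuations of that sum does protect the pure critical point \cite{HLVV,CLG}. On the other hand, Barghathi and Vojta \cite{BV} caution that renormalization can be expected to generate weak uncorrelated disorder out of anticorrelated disorder. To our knowledge, no theorem has decided between these two possibilities for hyperuniform couplings on $\Z^d$ with $d\geq2$.

We decide the question for filtered noise, a standard construction of hyperuniform disorder (compare \cite{CLG}). Write $(x,i)$ for the edge that leaves $x$ in the $i$th positive coordinate direction. Let the variables $X_e$ be i.i.d.\ with mean zero and law $\mu$, and assume that the support $\Sigma\subseteq[-1,1]$ of $\mu$ is infinite. For a real \emph{filter} $a$ on $\Z^d$ with $\|a\|_1<1$, set
\begin{equation}\label{eq:model}
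J=1+a*X,\qquad\text{where}\quad (a*X)_{(x,i)}=\sum_y a(x-y)X_{(y,i)}.
\end{equation}
The structure factor of $J$ is proportional to $|\hat a(k)|^2$, for $k\in[-\pi,\pi]^d$, so $J$ is hyperuniform when $\hat a(0)=0$. If $\hat a(k)$ is a multiple of $\bigl(\sum_i\sin^2(k_i/2)\bigr)^{\alpha/4}$, then the structure factor vanishes like $|k|^\alpha$, and any $\alpha>0$ can be obtained. If $a$ is a multiple of the discrete Laplacian, then $J$ is finitely dependent and $w=(d-1)/2$.

We show that $\nu\geq2/d$ for all of these filters, and that there is no latent heat when $d=2$. We even allow $\hat a$ to vanish on a small ball about the origin, in which case the disorder is called \emph{stealthy}. The table compares the predictions for $w=(d-1)/2$ with Corollaries~\ref{cor:nu} and~\ref{cor:round}. The pure exponents in it are the accepted nonrigorous values \cite{KPSV,Wu}. The pure latent heat is a theorem \cite{DGHMT}, so the last row contradicts the prediction unconditionally.

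\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
 & pure model & predicted with disorder & proved here\\
\hline\hline
$d=3$, $q=2$ & $\nu\approx0.630$ & $\nu\approx0.630$ & $\nu\geq2/3$\\
\hline
$d=2$, $q=3$ & $\nu=5/6$ & $\nu=5/6$ & $\nu\geq1$\\
\hline
$d=2$, $q>4$ & latent heat & latent heat & no latent heat\\
\hline
\end{tabular}
\end{center}

\textit{Remark:\/}
Although the $X_e$ are independent, the results do not follow by applying the known theorems to them. The proof of $\nu\geq2/d$ moves the system across the transition by changing the law of the independent variables. When $\hat a(0)=0$, no change in the law of the $X_e$ changes the mean coupling, and raising one $X_e$ strengthens some edges while weakening others. We have to show that these effects cannot cancel, without knowing anything about the critical state.

\medskip
The proof has two ingredients. The first is that an edge with an endpoint of degree one affects no connection between other vertices. Wilson \cite{Wilson} used such edges, which he calls bystanders, to bound from below the width of thresholds in random graphs with a fixed number of edges. We use them to store coupling: moving coupling from a bystander to other edges helps connections and leaves the total unchanged. Under weak disorder, however, every coupling is close to $1$ and bystanders never occur. The second ingredient is analytic continuation. If the cancellation held for the couplings that do occur, then it would also hold for couplings that produce a bystander, and there it fails.

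We record the limits of the method. Analytic continuation requires $\Sigma$ to be infinite, so two-valued noise is not covered, and neither are deterministic aperiodic couplings. Our constants are not explicit. As in \cite{CCFS1}, the exponent $\nu$ refers to a finite-size scaling length. In the plane we prove continuity of the energy, and make no claim about the magnetization.

\section{Proofs of theorems}\label{sec:theorems}

Both results follow from one inequality for the random-cluster model, which represents the Potts model when $q\geq2$ is an integer. Let $\Lambda_L=[-L,L]^d\cap\Z^d$ and $\partial\Lambda_L=\Lambda_L\setminus\Lambda_{L-1}$. Let $\Lambda$ be such a box, and let $E$ be the set of edges with both ends in $\Lambda$. Fix a set $T$ of \emph{terminals} with $\partial\Lambda\subseteq T\subseteq\Lambda$, and let $E^\circ$ consist of the edges of $E$ with at least one end outside $T$. A \emph{boundary condition} is a partition of $T$. It is \emph{wired} if it has one part, and \emph{free} if its parts are singletons.

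For a set $\omega\subseteq E$ of open edges, let $k(\omega)$ be the number of components of $(\Lambda,\omega)$ after the terminals in each part have been identified. Given $K\in[0,\infty)^E$, the random-cluster measure is
$$\phi(\omega)=\frac1Z\,q^{k(\omega)}\prod_{e\in\omega}v_e,\qquad v_e=\exp(K_e)-1.$$
We use the following standard facts for $q\geq1$ \cite[Chapters 2--4]{Grimmett}. The function $k$ is supermodular, and $\phi$ satisfies the FKG inequality. The expectation of an increasing function, given the states of some edges, is increasing in those states, in $K$, and in the amount of wiring. Given all other edges, $e$ is open with probability $v_e/(1+v_e)$ or $v_e/(q+v_e)$.

A \emph{connectivity function} is a positive increasing function $R(\omega)$ that depends only on which pairs of terminals are joined by open paths. An \emph{observable} is a function of $K$ of the form
$$H=\phi(R)^\lambda,\qquad 0<\lambda\leq1,$$
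for some box, set of terminals, boundary condition and connectivity function. Its derivatives $\partial_eH=\partial H/\partial K_e$ are nonnegative. Unless another argument is shown, $H$ and $\partial_eH$ are evaluated at $K=\beta J$. We write $\E$ for the average over the disorder, and $\Ent H=\E[H\log(H/\E H)]$.

\begin{theorem}\label{thm:main}
Fix $d\geq2$, $q\geq1$, $0<s<1$, and a compact interval $I\subset(0,\infty)$. There is a $\kappa>0$, depending only on these, with the following property. Let $J$ be given by \eqref{eq:model}, where $\|a\|_1\leq s$ and $\hat a(k)\neq0$ whenever $|k|\geq\kappa$. Then there is a constant $C'$ such that, for every observable $H$ and every $\beta\in I$,
$$\sum_{e\in E^\circ}\E\,\partial_eH\;\leq\;C'\sqrt{|\Lambda|\;\E H\,\Ent H}\;+\sum_{e\in E\setminus E^\circ}\E\,\partial_eH .$$
\end{theorem}

In words, an observable that responds to the temperature must fluctuate from sample to sample as though the temperature were uncertain by $|\Lambda|^{-1/2}$. We call a filter as in the theorem \emph{admissible}. If $\hat a$ has no zero other than the origin, then $a$ is admissible for every $I$.

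From now on, positive constants $c,C$ depend only on $d,q,s,I$, and primed constants may also depend on $a$ and $\mu$. The entries of $\beta J$ lie in $[K_-,K_+]$, where $K_-=(1-s)\min I$ and $K_+=(1+s)\max I$.

We need three lemmas. The first controls the complex extension of $H$ in terms of its real derivatives, however small these are.

\begin{lemma}\label{lem:harnack}
For each $m>0$ there are $r,M>0$, depending only on $m$, such that the following holds. Every observable $H$ extends holomorphically to the set of points $K'+u$ with $K'\in[m,\infty)^E$, $u\in\C^E$ and $\|u\|_1<r$. At such a point, for every $K\in[m,\infty)^E$ and every $e\in E$,
$$|\partial_eH(K'+u)|\leq M\exp\bigl(M\|K'-K\|_1\bigr)\,\partial_eH(K).$$
\end{lemma}

The second lemma concerns bystanders. Let $x\in\Lambda\setminus T$, so that the cube $x+\Lambda_1$ lies in $\Lambda$. Call the $2d$ edges at $x$ its \emph{spokes}, and call the other edges of the cube its \emph{shell}. For a spoke $e$, let $g_{x,e}$ be the uniform probability vector on the shell edges parallel to $e$, minus the unit vector at $e$. Adding a positive multiple of $g_{x,e}$ to $K$ moves coupling from $e$ to the shell, and preserves the total in each direction. Let $S_x^0$ be the set of all spokes, and let $S_x^i=S_x^0\setminus\{(x,i)\}$ for $1\leq i\leq d$. For $0\leq t\leq1$ and $0\leq j\leq d$, put
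$$K^{x,j}=K+t\sum_{e\in S_x^j}K_e\,g_{x,e}.$$

\begin{lemma}\label{lem:transfer}
There are $t\in(0,1)$ and $c>0$, depending only on $d,q,K_-,K_+$, such that for every observable $H$, every $K\in[K_-,K_+]^E$ and every $x\in\Lambda\setminus T$,
$$\sum_{i=1}^d\bigl[H(K^{x,0})-H(K^{x,i})\bigr]\geq c\sum_{e\in S_x^0}\partial_eH(K).$$
\end{lemma}

The third lemma says that the filter can imitate these transfers.

\begin{lemma}\label{lem:wiener}
Let $g$ be a finitely supported real function on $\Z^d$ with sum zero, and let $\eta>0$. There is a $\kappa>0$ such that, whenever $a\in\ell^1(\Z^d)$ is real and $\hat a(k)\neq0$ for $|k|\geq\kappa$, some finitely supported real $b$ satisfies $\|a*b-g\|_1\leq\eta$.
\end{lemma}

The lemmas are proved in \S~\ref{sec:lemmas}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=\beta J$ and $D=\sum_{e\in E}\E\,\partial_eH$. If the edges of $E^\circ$ contribute at most half of $D$ there is nothing to prove, so assume that they contribute more than half. Sums over $x$ below run over $\Lambda\setminus T$.

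We first carry out the transfers by changing the noise. Take $t$ from Lemma~\ref{lem:transfer}, and put $m=(1-t)K_-/2$. Let $\eta\in(0,1)$ be a small number, to be chosen in terms of $d,q,s,I$ only. Apply Lemma~\ref{lem:wiener} to the $2d$ vectors $g_{0,e}$, each of which is supported on edges of one direction. This determines $\kappa$, and gives finitely supported functions $b_e$ on the edges with $\|a*b_e-g_{0,e}\|_1\leq\eta$.

Choose a finite set $W$ of edges that contains the supports of the $b_e$. Take it so large that, whatever the values of the noise, setting $X$ to zero outside $W$ changes $J$ by at most $\eta$ on each spoke of the origin. We extend vectors in $\C^W$ by zero. For $\zeta\in\Sigma^W$ define
$$z_j(\zeta)=\zeta+t\sum_{e\in S_0^j}(1+a*\zeta)_e\,b_e,\qquad 0\leq j\leq d.$$
These points may lie far outside $\Sigma^W$.

Let $X^x\in\Sigma^W$ be the restriction of $X$ to $x+W$, translated back to $W$. For $z\in\C^W$, let $K_x(z)$ be the value that $\beta J$ takes when $X^x$ is replaced by $z$ and the rest of the noise is kept. Thus $K_x(X^x)=K$, and the random affine map $K_x$ is independent of $X^x$. By the choice of $b_e$ and $W$, on every edge $f$ we have
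\begin{equation}\label{eq:error}
\bigl|K_x(z_j(X^x))_f-K^{x,j}_f\bigr|\leq\rho(f-x),\qquad
\rho=C\sum_{e\in S_0^0}\bigl(|a*b_e-g_{0,e}|+\eta\,|g_{0,e}|\bigr).
\end{equation}
The function $\rho$ is deterministic, and $\|\rho\|_1\leq C\eta$. The entries of $K^{x,j}$ are at least $2m$, so for small $\eta$ those of $K_x(z_j(X^x))$ are at least $m$. The segment between these two vectors stays within $\ell^1$ distance $C$ of $K$. Lemma~\ref{lem:harnack} therefore gives
$$\sum_x\E\,\bigl|H\bigl(K_x(z_j(X^x))\bigr)-H(K^{x,j})\bigr|
\leq C\sum_x\sum_{f\in E}\rho(f-x)\,\E\,\partial_fH\leq C\eta D.$$
Note that $C$ does not depend on $\eta$ or $W$.

Now consider the normalized response to a local change of the noise,
$$G(z)=\frac1D\sum_x\E\bigl[H(K_x(z))-H(K)\bigr].$$
By independence, $\int G\,d\mu^W=0$. Every edge of $E^\circ$ is a spoke of some $x$, so Lemma~\ref{lem:transfer} and the last estimate give
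\begin{equation}\label{eq:nonzero}
\sum_{i=1}^d\int\bigl[G(z_0(\zeta))-G(z_i(\zeta))\bigr]\,\mu^W(d\zeta)\;\geq\;\frac c2-C\eta\;\geq\;\frac c4,
\end{equation}
once $\eta$ is small enough. We fix $\eta$ accordingly.

We next show that $G$ cannot be small on $\Sigma^W$. Let $Q$ be the convex hull of $\Sigma^W$ and the sets $z_j(\Sigma^W)$. It is compact. For $z\in Q$ the entries of $K_x(z)$ are at least $m$, because this holds on the generating sets and $K_x$ is affine. Let $U\subset\C^W$ be the set of points at $\ell^1$ distance less than $r/\max I$ from $Q$, with $r$ as in Lemma~\ref{lem:harnack}. The set $U$ is bounded, open and convex, and $G$ is holomorphic on it. For $z\in U$ we have
$$|K_x(z)_f-K_f|\leq C'\rho'(f-x),\qquad \rho'=|a|*\mathbf 1_W\in\ell^1 .$$
Integrating the bound of Lemma~\ref{lem:harnack} along the segment from $X^x$ to $z$, we obtain
\begin{equation}\label{eq:bounded}
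|G(z)|\leq\frac{C'}{D}\sum_x\sum_{f\in E}\rho'(f-x)\,\E\,\partial_fH\leq C'\qquad(z\in U).
\end{equation}

Neither $U$, nor the maps $z_j$, nor the constants in \eqref{eq:nonzero} and \eqref{eq:bounded} depend on $H$ or $\beta$. By Montel's theorem, the holomorphic functions on $U$ that are real on $Q$, are bounded by $C'$, and satisfy \eqref{eq:nonzero} form a compact family. No member of this family vanishes $\mu^W$-almost everywhere. Indeed, such a function would vanish on $\Sigma^W$ by continuity. The infinite compact set $\Sigma$ has an accumulation point $\sigma$. The identity theorem, applied one variable at a time, would make the function vanish near $(\sigma,\dots,\sigma)$ and hence on $U$, contrary to \eqref{eq:nonzero}. By compactness,
$$\int G^2\,d\mu^W\geq c'.$$

Finally, let $Y=\sum_xG(X^x)$. Conditioning on $X^x$ in the term indexed by $x$, and using $\int G\,d\mu^W=0$, we find
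$$\E[HY]=D\int G^2\,d\mu^W\geq c'D.$$
The variable $Y$ has mean zero and depends on at most $|W||\Lambda|$ of the $X_e$, each of which can change it by at most $C'$. The bounded differences inequality gives $\log\E\exp(\theta Y)\leq C'\theta^2|\Lambda|$. By the variational formula for entropy (see \cite{BLM} for both facts), for every $\theta>0$,
$$\theta\,\E[HY]\leq\Ent H+\E H\cdot\log\E\exp(\theta Y)\leq\Ent H+C'\theta^2|\Lambda|\,\E H.$$
Optimizing over $\theta$ gives $D\leq C'\sqrt{|\Lambda|\,\E H\,\Ent H}$.
\end{proof}

We apply the theorem first to the width of the transition. For $L\geq2$, let $\phi_L$ be the measure on $\Lambda_{2L}$ with terminals $\Lambda_L\cup\partial\Lambda_{2L}$ and wired boundary condition. Let $A_L$ be the event that an open path joins $\Lambda_L$ to $\partial\Lambda_{2L}$, and put $P_L(\beta)=\E\,\phi_L(A_L)$.

\begin{corollary}\label{cor:window}
If $a$ is admissible, then for all $L\geq2$ and $\beta\in I$,
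$$0\leq\frac{dP_L}{d\beta}\leq C'L^{d/2}\sqrt{\Var\phi_L(A_L)}\leq C'L^{d/2}.$$
In particular, a subinterval of $I$ on which $P_L$ rises from $p_1$ to $p_2$ has length at least $c'(p_2-p_1)L^{-d/2}$.
\end{corollary}

\begin{proof}
Take $R=1+\mathbf 1_{A_L}$ and $\lambda=1$. An edge between two terminals is independent of the other edges and does not affect $A_L$, so $\partial_eH=0$ for $e\notin E^\circ$. We have $dP_L/d\beta=\sum_e\E[J_e\,\partial_eH]$ with $J_e\leq2$. The inequality $\log y\leq y-1$ gives $\E H\,\Ent H\leq\Var H$. Now apply Theorem~\ref{thm:main}.
\end{proof}

Let $\phi^0$ and $\phi^1$ be the free and wired measures on $\Z^d$ with couplings $\beta J$. They are the increasing and decreasing limits, respectively, of the free and wired measures on $\Lambda_L$ with $T=\partial\Lambda_L$. The critical point is
$$\beta_c=\inf\{\beta:\E\,\phi^1(0\leftrightarrow\infty)>0\}.$$
By comparison with the pure model it lies in a compact subinterval of $(0,\infty)$ that depends only on $d,q,s$. We take $I$ to contain that subinterval in its interior. Following \cite{CCFS1}, define the finite-size scaling length
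$$\xi_\varepsilon(\beta)=\inf\{L\geq2:P_L(\beta)<\varepsilon\}.$$
To bound it we need to know that crossings are not too unlikely near $\beta_c$.

\begin{lemma}\label{lem:critical}
Suppose that $|a(x)|=O(|x|^{-d-\gamma})$ for some $\gamma>0$, and put $\delta_L=L^{-(d+\gamma)/2}$. There is an $\varepsilon_0>0$ such that $P_L(\beta_c+3\delta_L)>\varepsilon_0$ for all large $L$.
\end{lemma}

This is a routine renormalization argument, which we include in \S~\ref{sec:lemmas}. The decay assumption holds for the power-law examples of the introduction, with $\gamma=\alpha/2$, and whenever $\hat a$ is smooth.

\begin{corollary}\label{cor:nu}
Suppose that $a$ is admissible and $|a(x)|=O(|x|^{-d-\gamma})$ for some $\gamma>0$. Then for every sufficiently small $\varepsilon>0$, and all $\beta<\beta_c$ in $I$,
$$\xi_\varepsilon(\beta)\geq c'(\beta_c-\beta)^{-2/d}.$$
Thus, if $\xi_\varepsilon(\beta)=(\beta_c-\beta)^{-\nu+o(1)}$ as $\beta\uparrow\beta_c$, then $\nu\geq2/d$.
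\end{corollary}

\begin{proof}
For large $L$, Corollary~\ref{cor:window} and Lemma~\ref{lem:critical} give
$$P_L(\beta)\geq\varepsilon_0-C'L^{d/2}(\beta_c-\beta+3\delta_L).$$
Since $L^{d/2}\delta_L\to0$, there is an $L_1$ such that $P_L(\beta)\geq\varepsilon_0/2$ whenever $L_1\leq L\leq c'(\beta_c-\beta)^{-2/d}$. For $L<L_1$, opening one straight path shows that $P_L$ is bounded below on $I$ by a positive constant.
\end{proof}

For the latent heat we use the full strength of the entropy bound. As in \cite{AW}, the special feature of the plane is that the perimeter of a box has the same order as the square root of its area.

\begin{corollary}\label{cor:round}
Let $d=2$ and $q\geq1$, and let $a$ be admissible. For every $\beta\in I$, almost surely $\phi^0=\phi^1$. The free energy $\lim_L|\Lambda_L|^{-1}\E\log Z$ is continuously differentiable on $I$, so there is no latent heat.
\end{corollary}

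\begin{proof}
Take $\Lambda=\Lambda_L$ and $T=\partial\Lambda_L$ with the free boundary condition. Let $n(\omega)$ be the number of open clusters that meet $T$, and let $R=q^{1-n(\omega)}$. This is a connectivity function, and $\phi(R)$ is the ratio of the wired and free partition functions. Hence
$$\partial_e\log\phi(R)=(1+1/v_e)\bigl[\phi^1_\Lambda(e\text{ open})-\phi^0_\Lambda(e\text{ open})\bigr],$$
where $\phi^1_\Lambda$ and $\phi^0_\Lambda$ are the wired and free measures on $\Lambda$. This is at most $C$, and at least
$$\Gamma_e=\phi^1(e\text{ open})-\phi^0(e\text{ open})\geq0.$$

Fix $\theta>0$ and take $\lambda=\theta/L$, with $L\geq\theta$. Since $|T|=8L$, we have $q^{-8\theta}\leq H\leq1$, and so $\Ent H\leq 8\theta(\log q)\,\E H$. There are $O(L)$ edges in $E\setminus E^\circ$. Theorem~\ref{thm:main}, divided by $L\,\E H$, therefore gives
$$\theta\;\E\Bigl[\frac{H}{\E H}\cdot\frac1{L^2}\sum_{e\in E^\circ}\Gamma_e\Bigr]\leq C'\sqrt\theta+\frac{C\theta}{L}.$$
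The field $\Gamma$ is a translation-covariant function of the i.i.d.\ noise. By the ergodic theorem, $L^{-2}\sum_{e\in E^\circ}\Gamma_e$ converges in mean to $4\bar\Gamma$, where $\bar\Gamma=\E[\Gamma_{(0,1)}+\Gamma_{(0,2)}]$. The factor $H/\E H$ has mean one and is at most $q^{8\theta}$. Letting $L\to\infty$ we get $4\theta\bar\Gamma\leq C'\sqrt\theta$. The constant $C'$ does not depend on $\theta$, so $\bar\Gamma=0$. Two stochastically ordered measures with the same edge marginals are equal, and thus $\phi^0=\phi^1$ almost surely.

The $\beta$-derivative of $\E\log Z$ is $\sum_e\E[J_e(1+1/v_e)\,\phi(e\text{ open})]$. For an edge far from the boundary, $\phi(e\text{ open})$ lies between its free and wired values in a large box around $e$. So the derivative per site converges boundedly to
$$u(\beta)=\sum_{e\in\{(0,1),(0,2)\}}\E\bigl[J_e(1+1/v_e)\,\phi^0(e\text{ open})\bigr].$$
Since $\phi^0=\phi^1$, the function $u$ is both an increasing and a decreasing limit of continuous functions. It is therefore continuous, and the free energy is its integral.
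\end{proof}

\section{Proofs of lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:harnack}]
Write $\omega_e$ for the indicator that $e$ is open. Put $Z_R=Z\phi(R)$ and $N_e=Z^2\Cov_\phi(R,\omega_e)$. Then
\begin{equation}\label{eq:derivative}
\partial_eH=\lambda\,(1+1/v_e)\,N_e\,Z_R^{\lambda-1}Z^{-\lambda-1}.
\end{equation}
Both $Z$ and $Z_R$ are multiaffine polynomials in the $v_f$ with nonnegative coefficients. The polynomial $N_e$ has degree at most two in each variable, and we claim that its coefficients are also nonnegative. This is a coefficientwise form of the FKG inequality (compare \cite{Bjorner}), which follows from the usual duplication argument. We have
$$N_e=\frac12\sum_{\omega,\omega'}q^{k(\omega)+k(\omega')}\bigl(R(\omega)-R(\omega')\bigr)(\omega_e-\omega'_e)\prod_{f\in\omega}v_f\prod_{f\in\omega'}v_f.$$
A monomial determines the intersection $A$ and the symmetric difference $B$ of $\omega$ and $\omega'$. Its coefficient is a sum over the subsets $S\subseteq B$, with $\omega=A\cup S$ and $\omega'=A\cup(B\setminus S)$. As a function of $S$, the weight $q^{k(\omega)+k(\omega')}$ is log-supermodular and is invariant under $S\mapsto B\setminus S$. The factors $R(\omega)-R(\omega')$ and $\omega_e-\omega'_e$ are increasing in $S$. They change sign under $S\mapsto B\setminus S$, so they have mean zero for this weight. The FKG inequality proves the claim.

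On $[m,\infty)$, the function $\log v_f$ is Lipschitz in $K_f$, and $1+1/v_f$ lies between two positive constants. So passing from $K$ to $K'$ changes each of $Z$, $Z_R$ and $N_e$ by a factor whose logarithm is $O(\|K'-K\|_1)$, unless $N_e$ is identically zero. By \eqref{eq:derivative} this proves the bound for $u=0$.

Passing from $K'$ to $K'+u$ multiplies each $v_f$ by a number $1+h_f$, where $\|h\|_1\leq1/4$ if $r$ is small enough. Since the coefficients are nonnegative, $|N_e|$ grows by a factor of at most $\exp(1/2)$, while $Z$ and $Z_R$ are multiplied by numbers within $\exp(1/4)-1<1/3$ of $1$. In particular $Z$ and $Z_R$ have positive real parts. Their principal powers define the extension $H=Z_R^\lambda Z^{-\lambda}$, and \eqref{eq:derivative} gives the bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
We begin by comparing the derivatives at nearby edges, as one does in proving strict inequalities between critical points \cite{AG,BGK}. Let $B$ be the set of edges of the cube $x+\Lambda_1$. For $\tau\subseteq B$, let $F(\tau)=\phi(R\mid\omega\cap B=\tau)$. This is increasing in $\tau$, and does not depend on the couplings in $B$.

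Since $d\geq2$, the shell connects all the vertices of the cube other than $x$. When the shell is open, the spokes therefore affect neither the connections between terminals nor the conditional law outside $B$. So $F(\tau)=F(B)$ whenever $\tau$ contains the shell. List the shell edges as $f_1,\dots,f_n$, let $\tau_\ell=\{f_1,\dots,f_\ell\}$, and put
$$\Delta_\ell=\lambda F(B)^{\lambda-1}\bigl(F(\tau_\ell)-F(\tau_{\ell-1})\bigr)\geq0,\qquad
\Delta=\sum_{\ell=1}^n\Delta_\ell=\lambda F(B)^{\lambda-1}\bigl(F(B)-F(\emptyset)\bigr).$$

Let $\mathcal K$ be the convex set of coupling vectors that agree with $K$ outside $B$, lie in $[0,K_+]$ on the spokes, and lie in $[K_-,2K_+]$ on the shell. There are at least four shell edges in each direction, so $\mathcal K$ contains $K^{x,j}$ for all $j$ and all $t\in[0,1]$. For couplings in $\mathcal K$, each configuration on $B$ with all spokes closed has probability at least $c$. In particular $cF(B)\leq\phi(R)\leq F(B)$. We claim that throughout $\mathcal K$,
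\begin{equation}\label{eq:compare}
\partial_eH\leq C\Delta\quad(e\in B),\qquad\qquad
\partial_{f_\ell}H\geq c\Delta_\ell\quad(1\leq\ell\leq n).
\end{equation}
By continuity it is enough to check this for positive couplings, where
$$\partial_eH=\lambda\,\phi(R)^{\lambda-1}(1+1/v_e)\Cov_\phi(R,\omega_e).$$
The upper bound follows from
$$\Cov_\phi(R,\omega_e)\leq\phi(e\text{ open})\bigl(F(B)-F(\emptyset)\bigr)\leq\frac{v_e}{1+v_e}\bigl(F(B)-F(\emptyset)\bigr).$$
For the lower bound, condition on the edges of $B\setminus\{f_\ell\}$. The conditional expectations of $R$ and $\omega_{f_\ell}$ are increasing, so their covariance is nonnegative. Hence $\Cov_\phi(R,\omega_{f_\ell})$ is at least the mean of the conditional covariances, all of which are nonnegative. The configuration $\tau_{\ell-1}$ alone contributes at least $c(F(\tau_\ell)-F(\tau_{\ell-1}))$. This proves \eqref{eq:compare}.

Now take $t=1$. In $K^{x,i}$ the only spoke with nonzero coupling is $(x,i)$. As $x$ is not a terminal, this edge is a bystander: it is independent of the other edges, and $R$ does not depend on it. So we may set its coupling to zero without changing $H$. We then reach $K^{x,0}$ by raising every shell coupling in direction $i$ by at least $K_-/n$. By \eqref{eq:compare},
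$$H(K^{x,0})-H(K^{x,i})\geq c\sum_{\ell:\,f_\ell\text{ has direction }i}\Delta_\ell .$$
The sum of these differences over $i$ is at least $c\Delta$.

By the upper bound in \eqref{eq:compare}, lowering $t$ from $1$ changes this sum by at most $C(1-t)\Delta$. So the sum is at least $c\Delta/2$ for a suitable constant $t<1$. Finally, the same upper bound at $K$ gives $\sum_{e\in S_x^0}\partial_eH(K)\leq C\Delta$.
\end{proof}

\textit{Remark:\/}
The proof needs a way around the vertex $x$. There is none in a chain, which is consistent with the different behavior found in \cite{HLVV,CLG}.

\begin{proof}[Proof of Lemma~\ref{lem:wiener}]
This is a standard consequence of Wiener's lemma \cite{Rudin}, which says that if a function on the torus has summable Fourier coefficients and no zeros, then its reciprocal has summable Fourier coefficients.

Let $\chi\geq0$ be a smooth even function on $\mathbb R^d$ that equals $1$ for $|k|\leq1/2$, is positive for $|k|<1$, and vanishes for $|k|\geq1$. The Fourier coefficients of $\chi(nk)$ have the form $\psi_n(x)=n^{-d}\psi(x/n)$ for a Schwartz function $\psi$. So $\psi_n$ differs from any fixed translate of itself by $O(1/n)$ in $\ell^1$. Since $g$ has finite support and sum zero, we can choose $n$ with $\|g*\psi_n\|_1\leq\eta/2$. Put $\kappa=1/(2n)$.

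The function $|\hat a(k)|^2+\chi(2nk)$ has no zeros. By Wiener's lemma,
$$\hat b(k)=\frac{\hat g(k)\,(1-\chi(nk))\,\overline{\hat a(k)}}{|\hat a(k)|^2+\chi(2nk)}$$
is the transform of a summable function $b$, which is real by symmetry. Wherever $\chi(nk)\neq1$ we have $\chi(2nk)=0$, and therefore $a*b=g-g*\psi_n$. Restricting $b$ to a sufficiently large finite set completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:critical}]
Let $J'$ be defined like $J$, but with the filter restricted to $\Lambda_L$. We have $\sum_{x\notin\Lambda_L}a(x)^2=O(L^{-d-2\gamma})$. By Hoeffding's inequality and a union bound, for any fixed $c'>0$ we have $|J_e-J'_e|\leq c'\delta_L$ on all edges of $\Lambda_{40L}$, except on an event whose probability $\epsilon_L$ tends to zero. If $c'$ is small enough, then outside this event, for all $\beta\in[\beta_c,2\beta_c]$,
\begin{equation}\label{eq:sprinkle}
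\beta J\leq(\beta+\delta_L/2)J'\leq(\beta+\delta_L)J\qquad\text{on }\Lambda_{40L}.
\end{equation}

Cover each of $\partial\Lambda_{25L}$ and $\partial\Lambda_{35L}$ by a bounded number of translates of $\Lambda_L$ centered on it. If $A_{20L}$ occurs, then the translates of $A_L$ occur around some center $x$ of the first cover and some center $y$ of the second. The boxes $x+\Lambda_{2L}$ and $y+\Lambda_{2L}$ are at distance at least $6L$. By monotonicity in the boundary condition, the probability of both crossings is at most the product of their probabilities under the corresponding translates of $\phi_L$. With couplings $(\beta+\delta_L/2)J'$ these two factors are independent. Using both inequalities in \eqref{eq:sprinkle}, we get
$$P_{20L}(\beta)\leq C_0\bigl(P_L(\beta+\delta_L)+\epsilon_L\bigr)^2+\epsilon_L,$$
where $C_0$ depends only on $d$.

Put $\varepsilon_0=1/(8C_0)$. Take $L$ so large that $3\delta_L\leq\beta_c$ and $\epsilon_{L'}\leq\varepsilon_0/2$ for all $L'\geq L$. Define $L_n=20^nL$, $\beta_0=\beta_c+3\delta_L$, $\beta_{n+1}=\beta_n-\delta_{L_n}$ and $p_n=P_{L_n}(\beta_n)$. Every $\beta_n$ is at least $\beta_c+\delta_L$. If $p_0\leq\varepsilon_0$, then by induction
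$$p_{n+1}\leq\tfrac14(p_n+\epsilon_{L_n})+\epsilon_{L_n}\leq\varepsilon_0,$$
and consequently $p_n\to0$. At $\beta=\beta_c+\delta_L$ we then have $\E\,\phi^1(0\leftrightarrow\infty)\leq p_n\to0$, which contradicts the definition of $\beta_c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} M.~Aizenman and G.~Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{Journal of Statistical Physics}, 63:817--835, 1991.

\bibitem{AW} M.~Aizenman and J.~Wehr. Rounding effects of quenched randomness on first-order phase transitions. \emph{Communications in Mathematical Physics}, 130:489--528, 1990.

\bibitem{BV} H.~Barghathi and T.~Vojta. Phase transitions on random lattices: How random is topological disorder? \emph{Physical Review Letters}, 113:120602, 2014. arXiv:1402.4425.

\bibitem{BGK} C.~E. Bezuidenhout, G.~R. Grimmett, and H.~Kesten. Strict inequality for critical values of Potts models and random-cluster processes. \emph{Communications in Mathematical Physics}, 158:1--16, 1993.

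\bibitem{Bjorner} A.~Bj\"orner. A $q$-analogue of the FKG inequality and some applications. \emph{Combinatorica}, 31:151--164, 2011.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{CCFS1} J.~T. Chayes, L.~Chayes, D.~S. Fisher, and T.~Spencer. Finite-size scaling and correlation lengths for disordered systems. \emph{Physical Review Letters}, 57:2999--3002, 1986.

\bibitem{CCFS2} J.~T. Chayes, L.~Chayes, D.~S. Fisher, and T.~Spencer. Correlation length bounds for disordered Ising ferromagnets. \emph{Communications in Mathematical Physics}, 120:501--523, 1989.

\bibitem{CLG} P.~J.~D. Crowley, C.~R. Laumann, and S.~Gopalakrishnan. Quantum criticality in Ising chains with random hyperuniform couplings. \emph{Physical Review B}, 100:134206, 2019. arXiv:1809.04595.

\bibitem{DGHMT} H.~Duminil-Copin, M.~Gagnebin, M.~Harel, I.~Manolescu, and V.~Tassion. Discontinuity of the phase transition for the planar random-cluster and Potts models with $q>4$. \emph{Annales Scientifiques de l'\'Ecole Normale Sup\'erieure}, 54:1363--1413, 2021.

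\bibitem{FLG} S.~Fan, L.~Liu, and W.~Guo. Numerical study of stability of clean critical points across aperiodic, topological, and uncorrelated disorder, 2026. arXiv:2609.17166.

\bibitem{Grimmett} G.~Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{Harris} A.~B. Harris. Effect of random defects on the critical behaviour of Ising models. \emph{Journal of Physics C}, 7:1671--1692, 1974.

\bibitem{HLVV} J.~A. Hoyos, N.~Laflorencie, A.~P. Vieira, and T.~Vojta. Protecting clean critical points by local disorder correlations. \emph{Europhysics Letters}, 93:30004, 2011. arXiv:1011.0182.

\bibitem{IM} Y.~Imry and S.-K. Ma. Random-field instability of the ordered state of continuous symmetry. \emph{Physical Review Letters}, 35:1399--1401, 1975.

\bibitem{IW} Y.~Imry and M.~Wortis. Influence of quenched impurities on first-order phase transitions. \emph{Physical Review B}, 19:3580--3585, 1979.

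\bibitem{KPSV} F.~Kos, D.~Poland, D.~Simmons-Duffin, and A.~Vichi. Precision islands in the Ising and $O(N)$ models. \emph{Journal of High Energy Physics}, 2016(8):36, 2016.

\bibitem{Luck} J.~M. Luck. A classification of critical phenomena on quasi-crystals and other aperiodic structures. \emph{Europhysics Letters}, 24:359--364, 1993.

\bibitem{Rudin} W.~Rudin. \emph{Functional Analysis}, second edition, Chapter 11. McGraw-Hill, 1991.

\bibitem{Torquato} S.~Torquato. Hyperuniform states of matter. \emph{Physics Reports}, 745:1--95, 2018.

\bibitem{WKJSTA} Y.~Wang, J.~Kim, Y.~Jiao, I.~Stuhl, S.~Torquato, and R.~Albert. Percolation and criticality in hyperuniform networks, 2026. arXiv:2603.16167.

\bibitem{Wilson} D.~B. Wilson. On the critical exponents of random $k$-SAT. \emph{Random Structures \& Algorithms}, 21:182--195, 2002.

\bibitem{Wu} F.~Y. Wu. The Potts model. \emph{Reviews of Modern Physics}, 54:235--268, 1982.

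\end{thebibliography}

\end{document}
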